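\documentclass[aps,prl,onecolumn,amssymb,amsmath]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Dtr}{\mathcal{D}_{\rm tr}}
\newcommand{\cn}[1]{[\![#1]\!]}

\begin{document}

\title{Certification of the many-body quantum Mpemba effect through single-site observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the quantum Mpemba effect, two relaxing states exchange their order of distance from the steady state. Existing observable-based detection schemes avoid time-resolved tomography, but they rely on eigenmodes of the many-body Liouvillian and do not bound the measurement cost. In this work, we remove both limitations for product preparations of locally damped systems with arbitrary two-body couplings below a size-independent threshold. We prove that a test on single-site expectation values at a given time guarantees an exact many-body channel that fixes the steady state and converts one evolving state into the other. The effect is thereby certified for all contractive distances at once, without knowledge of the individual couplings or of the correlated steady state. For homogeneous qubit systems the test is sharp up to a margin that shrinks with the coupling, and the number of experimental runs does not grow with the system size. The same data determine the global trace distance and relative entropy with controlled error. As an application, we establish a permanent, measure-independent Mpemba effect in the dissipative XYZ model in any dimension.
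\end{abstract}

\maketitle

{\it Introduction.--} A system prepared far from equilibrium can overtake one prepared closer to it, an anomaly known as the Mpemba effect \cite{Mpemba,LuRaz}. Its counterpart in open quantum systems, the quantum Mpemba effect (QME), has been analyzed theoretically \cite{Carollo,Moroder} and observed in small devices \cite{Shapira,Zhang}. One compares two trajectories $\rho_t$ and $\widetilde\rho_t$ with a common steady state $\sigma$ through a distance $\cD$. The effect occurs if $\cD(\widetilde\rho_t,\sigma)$ starts above $\cD(\rho_t,\sigma)$ and later falls below it. For $N$ interacting particles, this is a statement about exponentially large matrices.

Bagui, Chatterjee, and Agarwalla \cite{Bagui} proposed to monitor a \emph{good} operator $\cO$ instead, defined by $\Tr(r_1\cO)\neq0$, where $r_1$ is the slowest decay mode (SDM) of the Liouvillian. Its late-time decay reveals accelerated relaxation, and the QME follows if the initial distances are known. They found local good operators in several examples. In general, however, the scheme requires $r_1$ and the full state $\sigma$, and it does not say how long or how precisely one must measure. Choquehuanca {\it et al.} \cite{Choque} subsequently built an observable whose expectation values cross together with a chosen distance. Their construction takes the eigenmodes and the crossing time as input, and they list many-body scaling as a future direction. Other recent works treat the effect for operators themselves \cite{BaguiOp} or predict it from speed limits \cite{Nava}. A further difficulty is that different distances can disagree. Vu and Hayakawa \cite{Vu} therefore required a reversal for all monotone measures, and showed that a smaller overlap with the SDM does not ensure it.

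In this Letter, we show that single-site measurements certify this measure-independent QME in interacting systems of any size. We assume that every site is damped, that the initial states are products, and that the total coupling per site is below a threshold independent of $N$. We do not assume integrability, detailed balance, or finite range. The problem is not one of continuity in the coupling, since a weakly correlated state can be almost orthogonal to the product of its marginals at large $N$. Our main tool is instead an exact construction that lifts single-site channels to a channel between correlated states.

\vspace{0.1cm}
{\it Certification of QME via single-site operators.--} We consider $N$ sites of dimension $q$ evolving under
\begin{equation}
\frac{d\rho}{dt}=\cL\rho,\qquad \cL=\sum_i\cL_0^{(i)}+\sum_e\cV_e,\qquad \max_i\sum_{e\ni i}\|\cV_e\|_\diamond\le J.
\label{model}
\end{equation}
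Here $\cL_0$ is a single-site Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) generator that relaxes every state to a full-rank state $\tau$, with spectral gap $\Delta$. For each pair of sites $e$, $\cV_e$ is an arbitrary GKSL generator on that pair. It may contain coherent couplings, correlated dissipation, and disorder. We call the setup \emph{homogeneous} if $\cL$ and the initial states are invariant under a transitive group of site permutations, such as the translations of a periodic lattice.

We write $(\rho,\sigma)\succ(\rho',\sigma')$ if one quantum channel maps $\rho$ to $\rho'$ and $\sigma$ to $\sigma'$. Then $\cD(\rho',\sigma')\le\cD(\rho,\sigma)$ for every $\cD$ that contracts under channels. Examples are the trace distance $\Dtr(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$, the relative entropy $S(\rho\|\sigma)$, and $D_{\max}(\rho\|\sigma)=\ln\min\{x:\rho\le x\sigma\}$.

Fix a rate $0<b<2\Delta$ and a tolerance $0<\delta\le1/2$. The positive constants $J_0,t_0,C_0,C$ below depend only on $\cL_0$, $b$, and $\delta$, and $C$ may change from line to line. We take $0<J\le J_0$, in which case the steady state $\sigma$ will be shown to be unique and of full rank. The initial states $\rho_0$ and $\widetilde\rho_0$ are arbitrary products. The measured quantities are the marginals $\sigma_i$ and the deviations
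\begin{equation}
u_i=\rho_i(t)-\sigma_i,\qquad \widetilde u_i=\widetilde\rho_i(t)-\sigma_i .
\end{equation}
With $|\cdot|$ the Hilbert-Schmidt norm, we call $\rho_t$ \emph{visible} if
\begin{equation}
\min_i|u_i|\ge C_0J\big(\max_i|u_i|+e^{-bt}\big).
\label{visible}
\end{equation}
This condition can be checked on the same data. For qubits, let $\alpha_i^+\ge0$ and $-\alpha_i^-\le0$ be the eigenvalues of $\sigma_i^{-1/2}u_i\sigma_i^{-1/2}$, define $\widetilde\alpha_i^\pm$ likewise, and set
\begin{equation}
Q(t)=\max_i\,\max\big\{\widetilde\alpha_i^+/\alpha_i^+,\ \widetilde\alpha_i^-/\alpha_i^-\big\}.
\end{equation}

{\bf Result 1.} {\it Let $\rho_t$ be visible.

(a) Suppose that each site has a channel $\Phi_i$ with $\Phi_i\sigma_i=\sigma_i$ and $(1-\delta)\Phi_iu_i=\widetilde u_i$. For qubits, this holds whenever $Q(t)\le1-\delta$. Then
\begin{equation}
(\rho_t,\sigma)\succ(\widetilde\rho_t,\sigma).
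\label{order}
\end{equation}
Thus $\cD(\widetilde\rho_t,\sigma)\le\cD(\rho_t,\sigma)$ for every contractive $\cD$, and the inequality is strict for $\Dtr$ and $S$.

(b) Conversely, for homogeneous qubits with $t\ge t_0$ and $Q(t)\ge1+\delta$, some contractive distance is strictly larger for $\widetilde\rho_t$ than for $\rho_t$.}

To certify the QME, one applies (a) twice: at $t=0$ with the two states exchanged, and at one later time. The first application replaces the tomography of $\sigma$, and the second replaces the late-time analysis of the SDM.

The single-site data also give the values of the distances. Define $\pi_\nu=\bigotimes_i(\sigma_i+\nu u_i)$, so that $\pi_1$ and $\pi_0$ are the products of the marginals of $\rho_t$ and $\sigma$.

{\bf Result 2.} {\it Let $t\ge t_0$. If $\rho_t$ is visible, every contractive $\cD$ satisfies
\begin{equation}
\cD(\pi_{1-\delta},\pi_0)\le\cD(\rho_t,\sigma)\le\cD(\pi_{1+\delta},\pi_0).
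\label{sandwich}
\end{equation}
Whether or not $\rho_t$ is visible,}
\begin{align}
\big|S(\rho_t\|\sigma)-S(\pi_1\|\pi_0)\big|&\le\delta\,S(\pi_1\|\pi_0)+CJ^2Ne^{-2bt},\label{entropy}\\
\big|\Dtr(\rho_t,\sigma)-\Dtr(\pi_1,\pi_0)\big|&\le\delta\,\Dtr(\pi_1,\pi_0)+CJ\sqrt N e^{-bt}.\label{trace}
\end{align}
In what follows, we first construct the many-body channel under a condition on connected correlations. We then show that the dynamics enforces this condition.

\vspace{0.1cm}
{\it Lifting scheme from single sites to the full state.--} Let $\cT_i$ be the real space of traceless Hermitian operators on site $i$, and let $\cT_A=\bigotimes_{i\in A}\cT_i$. Given reference states $\tau_i$, every Hermitian operator has a unique expansion $R=\sum_AR_A\otimes\bigotimes_{i\notin A}\tau_i$ with $R_A\in\cT_A$ and $R_\emptyset=\Tr R$. We leave the factors $\tau_i$ implicit and define
\begin{equation}
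(R*R')_A=\sum_{B\subseteq A}R_B\otimes R'_{A\setminus B}.
\end{equation}
This product is commutative and associative, with unit $1=\bigotimes_i\tau_i$. Components on overlapping sets multiply to zero. Traceless elements are therefore nilpotent, and every unit-trace $R$ can be written uniquely as $\exp_*\kappa$ with $\kappa_\emptyset=0$. Expanding the exponential expresses $R$ as a sum over partitions of the sites, in which a singleton carries its marginal $\tau_i+\kappa_i$ and a larger block carries $\kappa_A$. The $\kappa_A$ with $|A|\ge2$ are thus the usual connected correlations, and they do not depend on the reference states. Such exponential representations are familiar from ground-state perturbation theory \cite{KT,Yarotsky,BDL}. We measure correlations by
\begin{equation}
\cn{\kappa}_z=\max_i\sum_{A\ni i,\,|A|\ge2}z^{|A|}|\kappa_A|.
\end{equation}

We need an operator version of Dobrushin's induction for polymer models \cite{Dobrushin}. A related positivity argument for Gibbs states appears in Ref.~\cite{Bakshi}.

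{\bf Lemma 1.} {\it Let $W_A$ be Hermitian operators on the nonempty sets $A$. Suppose that $W_i\ge\vartheta\mathbb I$ with $\vartheta>0$, and that $\sum_{A\ni i,|A|\ge2}(2/\vartheta)^{|A|}\|W_A\|_\infty\le1$ for all $i$. Then $\sum_P\bigotimes_{A\in P}W_A>0$, where $P$ runs over the partitions of the sites.}

{\it Proof.} Conjugate by $\bigotimes_iW_i^{-1/2}$. This reduces the claim to $W_i=\mathbb I$ and $\vartheta=1$. Let $Z_\Omega$ be the sum over partitions of a subset $\Omega$, with $Z_\emptyset=\mathbb I$. We show by induction on $|\Omega|$ that $Z_\Omega\ge\frac12Z_{\Omega\setminus i}>0$ for all $i\in\Omega$. Sorting by the block that contains $i$ gives
\[
Z_\Omega=Z_{\Omega\setminus i}+\sum_{i\in A\subseteq\Omega,\,|A|\ge2}W_A\otimes Z_{\Omega\setminus A}.
\]
By the induction hypothesis, $0<Z_{\Omega\setminus A}\le2^{|A|-1}Z_{\Omega\setminus i}$. Each summand is therefore at least $-2^{|A|-1}\|W_A\|_\infty Z_{\Omega\setminus i}$, and the sum is at least $-\frac12Z_{\Omega\setminus i}$. $\square$

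Now take two pairs of $N$-site states, $(\rho,\sigma)$ and $(\rho',\sigma')$, where the first has local dimension $q$. Using the marginals $\sigma_i$ and $\sigma_i'$ as the respective references, write
\[
\sigma=\exp_*c,\quad\rho=\exp_*(c+u),\quad\sigma'=\exp_*c',\quad\rho'=\exp_*(c'+u').
\]
Then $c_i=c_i'=0$, while $u_i$ and $u_i'$ are the differences of marginals. Assume that all $u_i\ne0$, and set $s_A=\max_{i\in A}|u_i|$. We write $R/s$ for the family $R_A/s_A$.

{\bf Lemma 2.} {\it Let $\sigma_i'\ge\mu\mathbb I$ with $\mu>0$, let $0<\eta<1$, and put $z=1+2\sqrt q/(\eta\mu)$. Suppose that there are channels $\Phi_i$ with $\Phi_i\sigma_i=\sigma_i'$ and $(1-\eta)\Phi_iu_i=u_i'$, and that
\begin{equation}
\cn c_z+\cn{c'}_z+2\cn{u/s}_z+2\cn{u'/s}_z\le1 .
\label{small}
\end{equation}
Then $(\rho,\sigma)\succ(\rho',\sigma')$, through a channel with positive definite Choi matrix.}

{\it Proof.} Put $\zeta=2/(\eta\mu)$ and $\Psi_i=(1-\eta)\Phi_i+\eta\sigma_i'\Tr$. Then $\Psi_i\sigma_i=\sigma_i'$ and $\Psi_iu_i=u_i'$. Trace-norm contractivity gives $|\Psi_ig|\le\sqrt q|g|$ for $g\in\cT_i$. The observables $\cO_i=[u_i-\Tr(\sigma_iu_i)\mathbb I]/|u_i|^2$ satisfy
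\[
\Tr(\cO_i\sigma_i)=0,\quad\Tr(\cO_iu_i)=1,\quad\|\cO_i\|_\infty\le2/|u_i|,\quad|\Tr(\cO_ig)|\le|g|/|u_i|.
\]
They let a single channel produce different correlations for the inputs $\rho$ and $\sigma$.

In each set $A$ with $|A|\ge2$, choose a site $i(A)$ with $|u_{i(A)}|=s_A$. For operators $v_A$ in the output spaces $\cT'_A$, to be determined below, define
\begin{equation}
\Theta g=\Psi_ig+\Tr(\cO_ig)\sum_{A:\,i(A)=i}v_A,\qquad g\in\cT_i .
\end{equation}
Every component of $\Theta g$ contains the site $i$, so $\Theta g*\Theta g'=0$ for $g,g'\in\cT_i$. Hence $\Theta$ extends to a unital homomorphism between the input and output algebras. Set
\begin{equation}
\Lambda R=\exp_*(d)*\Theta R,\qquad d=c'-\Theta c .
\label{Lambda}
\end{equation}
This linear map preserves the trace. It gives $\Lambda\sigma=\sigma'$ and $\Lambda\rho=\exp_*(c'+\Theta u)$. It remains to arrange $\Theta u=u'$ and to prove complete positivity.

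Suppose that $\cn{v/s}_\zeta\le1$. Weight the norm of the component $\cT_j\to\cT'_B$ of $\Theta$ by $\zeta^{|B|}$. The sum of these weighted norms over $B\ni i$ is at most
\[
h_{ij}=\sqrt q\,\zeta\,\delta_{ij}+\sum_{A\ni i,\ i(A)=j}\zeta^{|A|}|v_A|/s_A .
\]
We have $\sum_jh_{ij}\le z$, and the sum over all $B$ is at most $h_{jj}\le z$. On $\cT_A$, the map $\Theta$ is a sum of tensor products of such components, and an output set contains $i$ only if one of its factors does. If $R$ has only components with $|A|\ge2$, it follows that
\[
\sum_{B\ni i}\zeta^{|B|}|(\Theta R)_B|\le\sum_A|R_A|\sum_{j\in A}h_{ij}z^{|A|-1}
=\sum_j\frac{h_{ij}}z\sum_{A\ni j}z^{|A|}|R_A|\le\cn R_z .
\]
Moreover, $\cT_A$ is mapped only to sets $B\supseteq A$, for which $s_B\ge s_A$. Thus
\begin{equation}
\cn{\Theta R}_\zeta\le\cn R_z,\qquad\cn{(\Theta R)/s}_\zeta\le\cn{R/s}_z .
\label{Theta}
\end{equation}

The single-site part of $\Theta u=u'$ already holds. The remaining part reads
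\[
v=u'_{\ge2}-\Theta u_{\ge2},
\]
where the subscript retains the sets of size at least two. The $B$ component of the right side involves only $v_A$ with $A\subsetneq B$. Iteration from $v=0$ therefore reaches a solution in at most $N$ steps. By Eqs.~\eqref{small} and \eqref{Theta}, every iterate obeys $\cn{v/s}_\zeta\le\cn{u/s}_z+\cn{u'/s}_z\le1/2$. Also $\cn d_\zeta\le\cn c_z+\cn{c'}_z$, so that
\begin{equation}
\cn d_\zeta+2\cn{v/s}_\zeta\le1 .
\label{dv}
\end{equation}

Finally, apply Eq.~\eqref{Lambda} to a product operator $\bigotimes_iG_i$. The factor $G_i$ is mapped by $\Theta$ to $\Psi_iG_i+\Tr(\cO_iG_i)\sum_{i(A)=i}v_A$. Expanding the product selects disjoint sets, each carrying $d_A$ or $v_A$. If site $j$ lies in a selected set, only the scalar component $\Tr\,G_j$ of a factor $\Psi_jG_j$ survives. By linearity,
\begin{equation}
\Lambda=\sum_P\bigotimes_{A\in P}\Lambda_A,\qquad\Lambda_i=\Psi_i,\qquad
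\Lambda_AR=d_A\Tr R+v_A\Tr(\cO_{i(A)}R)\quad(|A|\ge2).
\end{equation}
The unnormalized Choi matrix of $\Psi_i$ is at least $\eta\mu\mathbb I$. That of $\Lambda_A$ is $\mathbb I\otimes d_A+\cO_{i(A)}^T\otimes v_A$, whose operator norm is at most $|d_A|+2|v_A|/s_A$. By Eq.~\eqref{dv}, Lemma 1 applies with $\vartheta=\eta\mu$. The Choi matrix of $\Lambda$ is therefore positive definite. $\square$

\vspace{0.1cm}
{\it Relaxation of connected correlations.--} Equation~\eqref{small} requires the nonstationary correlations to be small \emph{relative to} the single-site signal, which itself decays. This is possible because a correlation between two sites is damped at both of them. A similar separation of one-particle modes is known for classical high-temperature Glauber dynamics \cite{Minlos}.

We return to Eq.~\eqref{model}, use $\tau$ as the reference, and write $\rho_t=\exp_*\kappa$, $\sigma=\exp_*c$, and $u=\kappa-c$. Define
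\[
y_i=\sum_{A\ni i,\,|A|\ge2}z^{|A|}|u_A|,\qquad m^2=\sum_i|u_i|^2 .
\]

{\bf Lemma 3.} {\it For each $z\ge1$ there are $J_0$ and $C$, depending only on $\cL_0,b,z$, such that the following holds for $0<J\le J_0$. The steady state is unique, with $|\sigma_i-\tau|\le CJ$ and $\cn c_{2z}\le CJ$. For every product initial state, $|u_i|\le Ce^{-bt/2}$ and}
\begin{equation}
\max_iy_i\le CJ\big(\max_i|u_i|+e^{-bt}\big),\qquad
\Big(\sum_iy_i^2\Big)^{1/2}\le CJ\big(m+\sqrt Ne^{-bt}\big).
\label{slaving}
\end{equation}

{\it Proof.} Increasing $b$ strengthens the claim. We may thus choose $a<b<\gamma<2\Delta$ such that all decay rates of $\cL_0$ below $2\Delta$ are below $a$. Split $\cT_i$ into the \emph{slow} invariant subspace, with rates below $2\Delta$, and the complementary \emph{fast} one. If the eigenvalues of a real linear map $L$ have real parts in an open interval, then $\langle g,Lg\rangle/\langle g,g\rangle$ lies in the closure of that interval for a suitable inner product \cite{HS}. We can therefore make the two subspaces orthogonal, with
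\[
-a|g|^2\le\langle g,\cL_0g\rangle\le-\tfrac\gamma2|g|^2\ \ \text{(slow)},\qquad
\langle g,\cL_0g\rangle\le-\gamma|g|^2\ \ \text{(fast)}.
\]
Within this proof, $|\cdot|$ denotes this norm and its Hilbert tensor products. We scale it to dominate the Hilbert-Schmidt norm. Since the two norms are equivalent on one site, the conclusions carry over. Dots on norms denote right derivatives.

We use the quantities
\[
\|R\|=\sum_Az^{|A|}|R_A|,\qquad\|R\|_{(i)}=\sum_{A\ni i}z^{|A|}|R_A|,\qquad M_i(R)=\sum_{A\ni i}|A|z^{|A|}|R_A|.
\]
They obey $\|R*R'\|\le\|R\|\|R'\|$ and $\|R*R'\|_{(i)}\le\|R\|_{(i)}\|R'\|+\|R\|\|R'\|_{(i)}$. Put $J_e=\|\cV_e\|_\diamond$. Since $\cV_e$ acts only on the two sites of $e$, we have $\|\cV_eR\|\le CJ_e\|R\|$, and $\|\cV_eR\|_{(i)}\le CJ_e\|R\|_{(i)}$ for $i\notin e$.

(i) {\it Equation of motion.} The map $\sum_i\cL_0^{(i)}$ is a derivation of the product $*$. The map $\cV_e$ commutes with multiplication by components disjoint from $e$. Let $k_e$ be the part of $\kappa$ on sets that meet $e$. Then
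\begin{equation}
\dot\kappa=\sum_i\cL_0^{(i)}\kappa+\sum_eF_e(\kappa),\qquad F_e(\kappa)=\exp_*(-k_e)*\cV_e(\exp_*k_e).
\label{flow}
\end{equation}
Three disjoint sets cannot all meet $e$, so both exponentials terminate at second order. Since $\Tr_e\cV_e=0$, every component of $F_e$ meets $e$.

(ii) {\it Uniform bound.} In this step we use the weight $2z$ in place of $z$. Let $\bar\kappa$ exceed by one the largest value of $\|\kappa\|_{(i)}$ on product states. While $\max_i\|\kappa\|_{(i)}\le\bar\kappa$, we have $\|k_e\|\le2\bar\kappa$. Hence $\|F_e\|_{(i)}\le CJ_e$ for $i\in e$, and $\|F_e\|_{(i)}\le CJ_e\|k_e\|_{(i)}$ otherwise. The pairs meeting a set $A$ have total strength at most $J|A|$, so
\begin{equation}
\sum_eJ_e\|k_e\|_{(i)}\le JM_i(\kappa).
\label{count}
\end{equation}
For small $J$ this gives
\[
\frac d{dt}\|\kappa\|_{(i)}\le-\frac\gamma2M_i(\kappa)+CJ[1+M_i(\kappa)]\le-\frac\gamma4\|\kappa\|_{(i)}+CJ .
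\]
The bound $\bar\kappa$ therefore persists at all times. The compact convex set $\max_i\|\kappa\|_{(i)}\le4CJ/\gamma$ is also forward invariant. By Brouwer's theorem it contains a stationary point $c$ of Eq.~\eqref{flow}. Returning to the weight $z$ and using $|A|\le2^{|A|}$, we obtain $M_i(\kappa),M_i(c)\le\bar\kappa$.

(iii) {\it Deviation from the stationary point.} Let $k_e^0$ be the part of $c$ that meets $e$. The difference $F_e(\kappa)-F_e(c)$ is a sum of boundedly many terms. Each has one factor $k_e-k_e^0$, and its other factors are $k_e$ or $k_e^0$. Using $\|k_e-k_e^0\|\le\sum_{j\in e}\|u\|_{(j)}$ and Eq.~\eqref{count} for $u$, we find
\begin{align*}
\sum_e\|F_e(\kappa)-F_e(c)\|_{(i)}&\le CJM_i(u)+\sum_jK_{ij}\|u\|_{(j)},\\
K_{ij}&=C\sum_{e\ni j}J_e\big(\mathbf 1_{i\in e}+\|k_e\|_{(i)}+\|k_e^0\|_{(i)}\big).
\end{align*}
The row sums of $K$ are at most $CJ$ by Eq.~\eqref{count}. The same is true of its column sums, because $\sum_i\|k_e\|_{(i)}\le\sum_{l\in e}M_l(\kappa)$ and likewise for $k_e^0$. By the Schur test, $K$ has norm at most $CJ$ on $\ell^p$ for $p=2$ and $p=\infty$.

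The term $CJM_i(u)$ arises only from pairs with $i\notin e$, so it is absent from the equation for $u_i$. In the equation for $y_i$, its part with $|A|\ge2$ lowers the damping rate of $u_A$ to $|A|(\gamma/2-CJ)\ge\gamma-2CJ$. Let $x_i$ and $f_i$ be $z$ times the norms of the slow and fast parts of $u_i$. Let $x,f,y$ be the $\ell^p$ norms of $(x_i),(f_i),(y_i)$. We conclude that
\begin{equation}
\dot y\le-\gamma y+E,\qquad\dot f\le-\gamma f+E,\qquad-ax-E\le\dot x\le-\tfrac\gamma2x+E,
\label{three}
\end{equation}
where $E=\varepsilon(x+f+y)$ and $\varepsilon$ is a fixed constant times $J$. If $6\varepsilon\le\gamma-b$, the sum $x+f+y$ decays at least as fast as $e^{-bt/2}$. All product states thus converge to $\exp_*c$. They span the Hermitian operators, so $\exp_*c$ is the unique steady state.

(iv) {\it Relative bound.} Put $\theta=3\varepsilon/\min\{\gamma-b,b-a\}$, and take $J$ small enough that $\theta\le1$. For $w=y+\theta f-\theta x$, Eq.~\eqref{three} gives
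\[
\dot w+bw\le-(\gamma-b-3\varepsilon)y-[\theta(\gamma-b)-3\varepsilon]f-[\theta(b-a)-3\varepsilon]x\le0 .
\]
Therefore
\begin{equation}
y(t)+\theta f(t)\le\theta x(t)+[y(0)+\theta f(0)]e^{-bt}.
\label{cone}
\end{equation}
For a product state, $u_A(0)=-c_A$ when $|A|\ge2$. The bracket is then at most $CJN^{1/p}$, which proves Eq.~\eqref{slaving}. $\square$

We record one further consequence for product states and $p=\infty$. Equation~\eqref{cone} gives $f+y\le x+Ce^{-bt}$. Inserting this in the lower bound of Eq.~\eqref{three} and integrating yields
\begin{equation}
x(t)\ge[x(0)-CJ]e^{-a't},\qquad a'=a+2\varepsilon\le b-\tfrac13(b-a).
\label{lower}
\end{equation}
In a homogeneous setup, a fixed preparation with a nonzero slow component is thus visible at all times once $J$ is small.

\vspace{0.1cm}
{\it Derivation of the results.--} Let $\mu$ be half the smallest eigenvalue of $\tau$. For small $J$, Lemma 3 gives $\sigma_i\ge\mu\mathbb I$, and Lemma 1 then gives $\sigma>0$. Choose $t_0$ so that $|u_i|\le\mu/4$ for $t\ge t_0$. At such times $\sigma_i+\nu u_i\ge\mu\mathbb I/2$ for $0\le\nu\le2$. In each application of Lemma 2, we fix $\eta$ and $z$ first, and $C_0$ and $J_0$ afterwards.

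For Result 1(a), take $\eta=\delta$ and $(\rho',\sigma')=(\widetilde\rho_t,\sigma)$. The hypothesis implies $|\widetilde u_i|\le\sqrt q|u_i|$. By Eqs.~\eqref{visible} and \eqref{slaving}, the left side of Eq.~\eqref{small} is at most $CJ+C/C_0$, with $C$ independent of $C_0$. This is below one for large $C_0$ and small $J$, which proves Eq.~\eqref{order}. Since its Choi matrix is positive definite, $\Lambda=(1-\xi)\Lambda'+\xi\sigma\Tr$ for some $\xi>0$ and a channel $\Lambda'$ that fixes $\sigma$. Convexity then gives the strict inequalities for $\Dtr$ and $S$.

For qubits we use the Alberti-Uhlmann theorem \cite{AU}: pairs of qubit states satisfy $(\omega_1,\omega_2)\succ(\omega_1',\omega_2')$ if and only if $\|\omega_1-\nu\omega_2\|_1\ge\|\omega_1'-\nu\omega_2'\|_1$ for all $\nu\ge0$. A Hermitian $2\times2$ matrix obeys $\|G\|_1^2=(\Tr\,G)^2+4\max\{0,-\det G\}$, and
\[
\det(\sigma_i+u_i-\nu\sigma_i)=\det\sigma_i\,(1+\alpha_i^+-\nu)(1-\alpha_i^--\nu).
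\]
The trace norm is therefore nondecreasing in $\alpha_i^\pm$. If $Q\le1-\delta$, then $\sigma_i+\widetilde u_i/(1-\delta)$ is a state, and the theorem supplies $\Phi_i$. A single-qubit criterion of this kind appears in Ref.~\cite{BG}.

For Eq.~\eqref{sandwich}, take $\eta=\delta/2$ and $\Phi_i=\nu\,\mathrm{id}+(1-\nu)\sigma_i\Tr$, with $\nu=1/[(1+\delta)(1-\eta)]$ or $\nu=(1-\delta)/(1-\eta)$. Product states have no connected correlations, so the same estimate of Eq.~\eqref{small} gives
\[
(\pi_{1+\delta},\pi_0)\succ(\rho_t,\sigma)\succ(\pi_{1-\delta},\pi_0).
\]

For Result 1(b), note that $|u_i|\le\sqrt2\,\alpha_i^\pm\le|u_i|/\mu$. Hence $Q\ge1$ implies $|\widetilde u_i|\ge\mu|u_i|$ in a homogeneous setup. After enlarging $C_0$, Eq.~\eqref{sandwich} applies to both trajectories with $\delta/3$ in place of $\delta$. For the product states,
\[
D_{\max}(\pi_\nu\|\pi_0)=N\ln(1+\nu\alpha^+),\qquad D_{\max}(\pi_0\|\pi_\nu)=-N\ln(1-\nu\alpha^-).
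\]
If $Q\ge1+\delta$, then $(1-\delta/3)\widetilde\alpha^\pm>(1+\delta/3)\alpha^\pm$ for at least one sign. The corresponding divergence is strictly larger for $\widetilde\rho_t$.

To obtain Eqs.~\eqref{entropy} and \eqref{trace} without visibility, we supply the missing signal through auxiliary classical bits. Let $0<\eta\le1/2$, and take the $z$ of Lemma 2 for dimension $2q$. Define
\[
\chi=\bigotimes_i\mathrm{diag}\Big(\frac{1+\beta_i}2,\frac{1-\beta_i}2\Big),\qquad\beta_i=8\sqrt{2q}\,y_i+Je^{-bt},
\]
and let $\chi_0$ be the unbiased state. For small $J$ we have $\beta_i\le1$. With $\beta^2=\sum_i\beta_i^2$,
\begin{equation}
S(\chi\|\chi_0)\le\beta^2,\qquad\beta\le CJ\big(m+\sqrt Ne^{-bt}\big).
\label{bits}
\end{equation}
Attaching one bit to each input site ensures $s_A\ge\max_{j\in A}\beta_j/\sqrt{2q}$. The connected correlations are simply tensored with the bit states. For the pair $(\rho_t\otimes\chi,\sigma\otimes\chi_0)$, their difference has norm at most $|u_A|+|A||c_A|\max_{j\in A}\beta_j$. For both relations below, the left side of Eq.~\eqref{small} is therefore at most $1/4+CJ$. Choosing $\Phi_i$ to discard the bit, and setting $\nu_\pm=(1-\eta)^{\mp1}$, we get
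\begin{equation}
(\pi_{\nu_+}\otimes\chi,\pi_0\otimes\chi_0)\succ(\rho_t,\sigma),\qquad
(\rho_t\otimes\chi,\sigma\otimes\chi_0)\succ(\pi_{\nu_-},\pi_0).
\label{withbits}
\end{equation}

Additivity of $S$ now gives $S(\pi_{\nu_-}\|\pi_0)-\beta^2\le S(\rho_t\|\sigma)\le S(\pi_{\nu_+}\|\pi_0)+\beta^2$. The single-site eigenvalues of $\pi_\nu$ lie in $[\mu/2,1]$, so
\[
m^2\le\partial_\nu^2S(\pi_\nu\|\pi_{\nu'})\le2m^2/\mu\qquad(0\le\nu,\nu'\le2).
\]
Both $S(\pi_\nu\|\pi_{\nu'})$ and its first derivative vanish at $\nu=\nu'$. Hence $S(\pi_1\|\pi_0)\ge m^2/2$, and replacing $\pi_1$ by $\pi_{\nu_\pm}$ changes this entropy by at most $8\eta m^2/\mu$. Taking $\eta$ and then $J$ small proves Eq.~\eqref{entropy}.

For the trace distance, Pinsker's inequality gives $\Dtr(\chi,\chi_0)\le\beta$ and $\Dtr(\pi_{\nu_\pm},\pi_1)\le2\eta m/\sqrt\mu$. Equation~\eqref{withbits} and the triangle inequality then yield
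\begin{equation}
\big|\Dtr(\rho_t,\sigma)-\Dtr(\pi_1,\pi_0)\big|\le2\eta m/\sqrt\mu+\beta .
\label{smallm}
\end{equation}
We may assume that the last term of Eq.~\eqref{trace} is below one, since otherwise that bound is trivial. By Eq.~\eqref{bits} we may then take $\beta\le1+m/8$. Let $\cF(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ be the fidelity. It is multiplicative, cannot decrease under channels, and obeys $1-\Dtr\le\cF\le e^{-\Dtr^2/2}$ and $\cF\ge e^{-S/2}$. Applying the upper bound at each site and using Eq.~\eqref{withbits} gives
\[
1-\Dtr(\rho_t,\sigma)\le\frac{\cF(\pi_{\nu_-},\pi_0)}{\cF(\chi,\chi_0)}\le e^{\beta^2/2-m^2/32}\le e^{1-m^2/64}.
\]
The final bound also holds for $1-\Dtr(\pi_1,\pi_0)$. This proves Eq.~\eqref{trace} when $m$ exceeds a constant $m_0(\delta)$.

For $m\le m_0$ we use a theorem of Kontorovich \cite{Kontorovich}: the total variation distance of two product distributions is at least $0.1798\min\{1,\ell\}$, where $\ell$ is the Euclidean norm of the vector of marginal distances. Measuring each site in the eigenbasis of $u_i$ gives $\Dtr(\pi_1,\pi_0)\ge0.08\min\{1,m\}$. Equations~\eqref{bits} and \eqref{smallm} then imply Eq.~\eqref{trace} for small $\eta$ and $J$. This completes the derivation of Results 1 and 2.

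\vspace{0.1cm}
{\it Good operators and measurement cost.--} Our estimates also guarantee the local good operators sought in Ref.~\cite{Bagui}. Applying Eq.~\eqref{lower} to a product state with a slow component shows that the gap of $\cL$ is smaller than $b$, as chosen in the proof of Lemma 3. Suppose that all single-site marginals of an SDM $r_1$, with eigenvalue $\lambda_1$, vanish. Consider the solution $\sigma+(\xi e^{\lambda_1t}r_1+\mathrm{h.c.})$, with a small complex $\xi$ chosen so that it is not stationary. It satisfies the bound of step (ii), and hence Eq.~\eqref{cone}, with $x=f=0$. It would then approach $\sigma$ at least as fast as $e^{-bt}$, which is a contradiction. Every SDM therefore has a single-site good operator.

For qubits, the test needs three measurement settings, in which all sites are read in the $X$, $Y$, or $Z$ basis. Let $u_{\min}=\min_i|u_i|$. Suppose that $Q\le1-2\delta$ and that Eq.~\eqref{visible} holds with a factor of two to spare. The eigenvalues entering $Q$ are Lipschitz functions of the marginals, and $\alpha_i^\pm\ge u_{\min}/\sqrt2$. It is thus enough to determine the marginals of $\rho_t$, $\widetilde\rho_t$, and $\sigma$ to within a small constant times $\delta u_{\min}$. By Hoeffding's inequality and a union bound, $O(\delta^{-2}u_{\min}^{-2}\ln N)$ runs achieve this at any fixed confidence.

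In a homogeneous setup, one can also average over the sites in each run. Lemma 3 gives $\cn\kappa_z\le CJ$, so the site average of a Pauli operator has variance at most $(1+CJ)/N$. By Chebyshev's inequality,
\begin{equation}
O\Big(1+\frac1{\delta^2Nu_{\min}^2}\Big)
\label{cost}
\end{equation}
runs suffice. For $t\ge t_0$, Eq.~\eqref{sandwich} gives $S(\rho_t\|\sigma)\le CNu_{\min}^2$. By Pinsker's inequality, merely distinguishing $\rho_t$ from $\sigma$ requires of order $1/(Nu_{\min}^2)$ copies, even with entangled measurements. At fixed $\delta$, the certificate thus costs only a constant factor more than detecting that $\rho_t$ has not yet relaxed.

\vspace{0.1cm}
{\it Example 1: Dissipative XYZ model.--} Consider qubits on a periodic lattice of any dimension, with
\[
H=\frac\omega2\sum_iZ_i+\sum_{i<j}\big(g^x_{ij}X_iX_j+g^y_{ij}Y_iY_j+g^z_{ij}Z_iZ_j\big).
\]
The couplings are translation invariant and of arbitrary range, with $2\sum_j(|g^x_{ij}|+|g^y_{ij}|+|g^z_{ij}|)\le J$. Each qubit is excited at rate $\Gamma n$ and decays at rate $\Gamma(1-n)$, where $0<n\le1/2$. This is a finite-temperature version of the model of Ref.~\cite{Lee}. Here $\tau=\mathrm{diag}(n,1-n)$ and $\Delta=\Gamma/2$. The slow subspace is spanned by $X$ and $Y$, and the fast one by $Z$. We choose $\delta=1/4$ and
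\[
\widetilde\rho_0=(|\!\uparrow\rangle\langle\uparrow\!|)^{\otimes N},\qquad
\rho_0=\Big(\tau+\tfrac12\sqrt{n(1-n)}\,X\Big)^{\otimes N}.
\]

Without couplings, the initial values are $\alpha^\pm=1/2$, $\widetilde\alpha^+=(1-n)/n\ge1$, and $\widetilde\alpha^-=1$. Couplings change $\sigma_i$ by $O(J)$. For small $J$, the state $\widetilde\rho_0$ is therefore visible, and the ratio $Q$ with the states exchanged is at most $3/4$. Result 1(a) gives $(\widetilde\rho_0,\sigma)\succ(\rho_0,\sigma)$.

The dynamics commutes with conjugation by $\prod_iZ_i$, so $\widetilde u_i$ never acquires a slow component. Equation~\eqref{cone} then gives $|\widetilde u_i|\le Ce^{-bt}$. In contrast, Eq.~\eqref{lower} gives $|u_i|\ge e^{-a't}/C$. Hence $\rho_t$ is always visible, and $Q(t)\le Ce^{-(b-a)t/3}$. It follows that
\begin{equation}
(\rho_t,\sigma)\succ(\widetilde\rho_t,\sigma)\qquad\text{for all }t\ge t_*,
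\end{equation}
where $t_*$ and the admissible $J$ are independent of $N$. The order is thus permanently reversed for all contractive distances, and strictly so for $\Dtr$ and $S$. By Eq.~\eqref{cost}, the reversal between $t=0$ and $t=t_*$ can be certified with a number of runs bounded independently of $N$.

\vspace{0.1cm}
{\it Example 2: Strongly coupled Ising dimers.--} This example shows that some restriction on the coupling is necessary. Take $H=g\sum_kZ_{2k-1}Z_{2k}$ with $g=10\Delta$, and depolarize each qubit so that its Pauli operators decay at rate $\Delta$. Then $\sigma$ is maximally mixed, and each $Z_i$ is both an SDM and a good operator. Let $\widetilde\rho_0=(|+\rangle\langle+|)^{\otimes N}$ and $\rho_0=[(\mathbb I+Z/4)/2]^{\otimes N}$. For $\widetilde\rho_t$, we have $\langle Y_1\rangle=\langle Z_1\rangle=0$, $\langle X_1X_2\rangle=e^{-2\Delta t}$, and
\[
\frac d{dt}\langle X_1\rangle=-\Delta\langle X_1\rangle-2g\langle Y_1Z_2\rangle,\qquad
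\frac d{dt}\langle Y_1Z_2\rangle=2g\langle X_1\rangle-2\Delta\langle Y_1Z_2\rangle .
\]
Thus $\langle X_1\rangle$ vanishes at some $t_1<\pi/\sqrt{4g^2-\Delta^2/4}$, and $Q(t_1)=0$. By Pinsker's inequality, however, the relative entropy per dimer of $\widetilde\rho_{t_1}$ is at least $\frac12e^{-4\Delta t_1}>1/4$. That of $\rho_{t_1}$ is at most its initial value, which is below $1/8$. The single-site data suggest a crossing that has not yet occurred, because the deviation of $\widetilde\rho_{t_1}$ is stored entirely in correlations.

\vspace{0.1cm}
{\it Summary.--} We have shown that, in weakly coupled and locally damped systems prepared in product states, single-site measurements certify the QME for all contractive distances and at any system size. The test requires neither the many-body decay modes nor tomography of the steady state. It is nearly sharp for homogeneous qubits, where its cost does not grow with $N$, and the same data determine the global distances themselves.

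The certificate applies at the times at which the test is passed. Permanence needs an additional argument, as in Example 1. We have not optimized the threshold $J_0$, and systems damped only at their boundary lie outside Eq.~\eqref{model}. Since Lemma 2 makes no assumption about the dynamics, it will be interesting to see whether its condition can be verified in such transport setups or in non-Markovian ones.

\end{document}
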